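# Short elementary proofs that functionality and inclusion are decidable for functional weighted automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filiot, Gentilini and Raskin proved that functionality is decidable for sum, mean, discounted-sum and ratio automata, and that the threshold, inclusion and equivalence problems are decidable for functional ones. Their proof for ratio inclusion uses the Grunewald–Segal theorem on quadratic Diophantine equations and gives no complexity bound. We replace that theorem by one application of the pigeonhole principle. We decide functionality by evaluating an explicit polynomial-size list of pairs of runs. The same proofs show that, for ratio automata, functionality is in PTIME and inclusion is PSPACE-complete.

## 1. The theorem

A weighted automaton is a nondeterministic finite automaton with one initial state and weighted transitions. It accepts only nonempty words. (In [1] all words end with a marker ⊣, which makes no difference here.) A run with weights $a_0,\dots,a_{\ell-1}\in\mathbb Z$ has value

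$$\mathsf{Sum}=\sum a_i,\qquad \mathsf{Avg}=\frac1\ell\sum a_i,\qquad\text{or}\qquad \mathsf{Dsum}=\sum\lambda^ia_i,$$

where $0<\lambda<1$ is rational. For the measure $\mathsf{Ratio}$, weights are pairs of integers $r_i\ge0$ and $c_i\ge1$, and the value is $\sum r_i/\sum c_i$. Numbers are written in binary.

$L_A(\omega)$ is the largest value of an accepting run of $A$ on the word $\omega$, or $-\infty$ if there is none. The set of accepted words is $\operatorname{dom}A$. The automaton is *functional* if all accepting runs on the same word have the same value. Functionality is defined in the same way for *group automata*, where the value of a run is the product of its weights in a group. Automata being compared use the same measure and the same $\lambda$.

**Theorem.** For each of the four measures:

1. Functionality is in PTIME. For a group automaton $A$, it is decidable with $O(|A|^2)$ group operations and equality tests.
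2. Inclusion, $L_A\le L_B$ with $A$ arbitrary and $B$ functional, is PSPACE-complete. For deterministic $B$, it is in PTIME for Sum, Avg and Dsum, and coNP-complete for Ratio.
3. Equivalence of functional automata is PSPACE-complete. For deterministic automata it is in PTIME.
4. Given a functional $A$ and $\nu\in\mathbb Q$, one can decide in PTIME whether some accepted word, or every accepted word, has value $>\nu$. The same holds for $\ge\nu$.

This contains the decidability theorem that leads the abstract of [1] and occupies its Sections 3 and 4. The authors list its ratio cases first among their "main and most technical results". Their separate results on realizability and determinization are not treated here.

### Previous proofs

**Functionality.** In [1], group automata are handled by propagating delays, following Béal et al. [2]. The Sum case was already known [3]. Ratio needs a separate pumping argument, which gives coNP, or PTIME for unary weights. A PTIME bound for Ratio can also be extracted from general algorithms for polynomial invariants of affine programs [4], which propagate vector-space bases to a fixed point.

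**Inclusion.** The hard case is Ratio. The proof in [1] combines Parikh's theorem with the theorem of Grunewald and Segal [5], which [1] calls "a new deep result in mathematics".

The best alternative I know is to substitute the theorem of Del Pia, Dey and Molinaro that integer quadratic programming is in NP [6]. I have not seen this substitution in print, but it would also give the Ratio upper bounds in part 2. The proof in [6] uses Vavasis's theorem on continuous quadratic programming, a decomposition of the integer points of a polyhedron, and a recursive subdivision of cones. Another route to small solutions in fixed dimension is Lokshtanov's recursive dimension reduction [7], recently adapted in [8, Lemma 3.1].

**Thresholds.** Part 4 is in [1], except for two Dsum cases that are placed there in PSPACE. Those were put in PTIME in [9, Lemma 5].

### What is new

The main contribution is the proof of Lemma 2, which supplies everything that ratio inclusion needs from [5] or [6]. It takes a minimal solution and applies the pigeonhole principle once. It uses no polyhedral theory, continuous optimization or induction on dimension.

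For functionality, Lemma 1 replaces pumping and fixed-point computation by a test list that does not depend on the weights.

The bounds for Ratio improve those stated in [1]. Section 5, on the linear cases, is standard and is included for completeness.

Several ingredients have precedents:

- Test sets for regular languages are classical [10].
- Comparing an optimal point with its neighbours to obtain linear inequalities appears in [7].
- Rounding a vector by Dirichlet's argument while preserving small integer inequalities is the idea of Frank and Tardos [11].
- Finishing along a ray appears in [6].

Apart from this credit, we use only textbook facts, and only to name complexity classes: Savitch's theorem, PSPACE-completeness of inclusion and equivalence for nondeterministic finite automata, polynomial-time linear programming, Euler's criterion for trails, and NP-completeness of Partition.

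## 2. The product graph

Given $A$ and $B$, form a directed multigraph $G$ whose vertices are pairs of states. Each pair of transitions on the same letter gives an edge carrying both weights. Let $s$ be the pair of initial states. Add a vertex $t$, with an edge of neutral weight from every pair of final states to $t$.

The $s$–$t$ walks correspond to the pairs of accepting runs on a common word. We may assume that one exists, since otherwise every question below about such walks is trivial. Delete all vertices that lie on no $s$–$t$ walk, and let $n$ be the number remaining. Write $w(\pi)$ for the total weight of a walk $\pi$.

Call an $s$–$t$ walk *balanced* if its two runs have equal values, and *bad* if the run of $A$ has the larger value. By definition:

- $A$ is functional iff every $s$–$t$ walk is balanced, taking $B=A$.
- Functional $A$ and $B$ are equivalent iff $\operatorname{dom}A=\operatorname{dom}B$ and every $s$–$t$ walk is balanced.
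- For functional $B$, we have $L_A\le L_B$ iff $\operatorname{dom}A\subseteq\operatorname{dom}B$ and no walk is bad.

The two runs have the same length, so in these three problems Avg is the same as Sum.

For Ratio, weights are vectors $(r,c,r',c')\in\mathbb N^4$. Put

$$q(r,c,r',c')=rc'-r'c.$$

Then $\pi$ is balanced iff $q(w(\pi))=0$, and bad iff $q(w(\pi))>0$.

## 3. Are all walks balanced?

### Ratio

Whenever $v$ is reachable from $u$, fix a shortest path $[u,v]$. In particular $[u,u]$ is empty. A *leg* is one of these paths, optionally preceded by one edge.

**Lemma 1.** Let $s,t$ be any vertices of a graph with edge weights in $\mathbb Z^m$, and let $f$ be a polynomial of degree at most $k$. If $f(w(\pi))=0$ for all $s$–$t$ walks $\pi$ made of at most $k+1$ legs, then $f(w(\pi))=0$ for all $s$–$t$ walks.

*Proof.* Assume that $t$ is reachable from $s$. Then $f(w([s,t]))=0$, which settles the case $k=0$.

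Let $k\ge1$, and let $e:u\to v$ be an edge such that $t$ is reachable from $v$. The polynomial

$$x\mapsto f\big(x+w(e[v,t])\big)-f\big(x+w([u,t])\big)$$

has degree at most $k-1$. It vanishes on the weights of all $s$–$u$ walks made of at most $k$ legs. By induction it vanishes on the weight of every $s$–$u$ walk $\alpha$. Thus $f$ has the same value on $\alpha e[v,t]$ as on $\alpha[u,t]$.

Applying this to the successive prefixes $\alpha e$ of an $s$–$t$ walk $\pi$ gives $f(w(\pi))=f(w([s,t]))=0$. ∎

So it suffices to evaluate $q$ on the $s$–$t$ walks made of at most three legs. There are polynomially many, each with at most $3n$ edges.

### Groups, Sum, Avg and Dsum

For a group $\Gamma$, a walk is balanced iff its weight lies in the diagonal subgroup of $\Gamma\times\Gamma$. Two breadth-first search trees give, for each vertex $u$, a path $\sigma_u$ from $s$ to $u$ and a path $\tau_u$ from $u$ to $t$. Test the walks $\sigma_u\tau_u$ for all vertices $u$, and $\sigma_ue\tau_v$ for all edges $e:u\to v$. This takes $O(|G|)$ group operations and equality tests.

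Suppose that all these walks are balanced. For every $s$–$u$ walk $\alpha$ and edge $e:u\to v$,

$$w(\alpha e\tau_v)=w(\alpha\tau_u)\;w(\sigma_u\tau_u)^{-1}\;w(\sigma_ue\tau_v).$$

By induction on the length of $\alpha$, every walk $\alpha\tau_u$ is balanced. Taking $u=t$ shows that all $s$–$t$ walks are balanced.

For Sum and Avg, take $\Gamma=\mathbb Z$. For Dsum, replace each weight $a$ by the invertible matrix $\begin{pmatrix}\lambda&a\\0&1\end{pmatrix}$. The product along a run of length $\ell$ is $\begin{pmatrix}\lambda^\ell&\mathsf{Dsum}\\0&1\end{pmatrix}$. The test walks have fewer than $2n$ edges, so all numbers have polynomial size.

## 4. Is there a bad walk? The ratio case

Let

$$\langle x,y\rangle=x_1y_4+x_4y_1-x_2y_3-x_3y_2.$$

This symmetric bilinear form takes integer values on $\mathbb Z^4$. Writing $|x|$ for the $\ell_1$ norm, we have

$$q(x\pm y)=q(x)\pm\langle x,y\rangle+q(y),\qquad 2q(x)=\langle x,x\rangle,\qquad |\langle x,y\rangle|\le\|x\|_\infty\,|y|.$$

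**Lemma 2.** Let $M\ge2$ be an integer. Let $p\in\mathbb N^4$ and $S\subseteq\mathbb N^4$, where $p$ and all members of $S$ have norm less than $M$. If $q$ is positive at some point of

$$L=\Big\{p+\sum_{v\in S}m_vv:\ m_v\in\mathbb N\Big\},$$

then it is positive at a point of $L$ of norm at most $M^{92}$.

The idea is to round a huge minimal solution to a short vector $d$ with almost the same direction. Minimality forces $q$ to increase along $d$, and following $d$ from a small starting point gives a small solution. The exponent is not optimized.

*Proof.* Choose $x=p+\sum m_vv$ with $q(x)>0$ and $\sum m_v$ as small as possible. Remove from $S$ every $v$ with $m_v=0$. Since $S$ has fewer than $M^4$ members,

$$|p|+\sum_{v\in S}|v|<M^5.$$

If all $m_v\le M^{27}$, then $|x|<M^{32}$ and we are done. So assume that $N=\max m_v>M^{27}$.

**Minimality.** Call $d=\sum k_vv$ a *part* of $x$ if the $k_v$ are integers, not all zero, with $0\le k_v\le m_v$. For such $d$ we have $q(x-d)\le0<q(x)$, and hence

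$$\langle x,d\rangle>q(d).\tag{1}$$

In particular, $\langle x,v\rangle>q(v)>-M^2$ for every $v\in S$.

**Pigeonhole.** For $j=0,1,\dots,M^{24}$, put

$$z_j=\sum_{v\in S}\Big\lfloor\frac{jm_v}{N}\Big\rfloor v,\qquad \varepsilon_j=\frac jN\,x-z_j.$$

Each $\varepsilon_j$ is a combination of $p$ and the members of $S$ with coefficients in $[0,1)$, so it lies in $[0,M^5)^4$. Divide this box into $M^{24}$ cubes of side $1/M$. For some $i<j$, the points $\varepsilon_i$ and $\varepsilon_j$ lie in the same cube. Let

$$d=z_j-z_i=\frac{j-i}{N}\,x+(\varepsilon_i-\varepsilon_j).$$

The coefficient $k_v=\lfloor jm_v/N\rfloor-\lfloor im_v/N\rfloor$ lies between $0$ and $\min(m_v,M^{24})$, and it is positive when $m_v=N$. So $d$ is a part of $x$, and $|d|<M^{29}$.

Since $0<(j-i)/N<M^{-3}$, every $v\in S$ satisfies

$$\langle d,v\rangle>-M^{-3}\cdot M^2-\frac1M\,(M-1)=-1.$$

The left side is an integer, so

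$$\langle d,v\rangle\ge0\qquad\text{for all }v\in S.\tag{2}$$

Therefore $2q(d)=\sum k_v\langle d,v\rangle\ge0$, and (1) gives $\langle d,x\rangle>0$.

**A small solution.** Choose $v\in S$ maximizing $\langle d,v\rangle$, and put $y=p+M^{30}v$. Then $|y|<M^{31}$. The integer $\langle d,y\rangle$ is positive:

- If $\langle d,v\rangle\ge1$, this follows from $|\langle d,p\rangle|<M^{30}$.
- Otherwise all the numbers in (2) vanish, and $\langle d,y\rangle=\langle d,p\rangle=\langle d,x\rangle>0$.

Since $q(d)\ge0$ and $|q(y)|<M^{62}$,

$$q(y+M^{62}d)\ \ge\ q(y)+M^{62}\ >\ 0.$$

The point $y+M^{62}d$ lies in $L$ and has norm at most $M^{31}+M^{91}\le M^{92}$. ∎

**Corollary 3.** Let $W$ be the largest norm of an edge weight of $G$, and let $M=n^2W+2$. If there is a bad walk, there is one whose total weight has norm at most $M^{92}$.

*Proof.* Cut a bad walk $\pi$ at its first visit to each vertex, obtaining at most $n$ pieces. Within each piece, erase simple cycles until no vertex repeats. What remains is an $s$–$t$ walk with fewer than $n^2$ edges that still visits every vertex of $\pi$. So each erased cycle can be inserted into it any number of times.

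Let $p$ be the weight of this walk, and $S$ the set of weights of the erased cycles. All these vectors have norm less than $M$. The set $L$ of Lemma 2 contains $w(\pi)$ and consists of weights of $s$–$t$ walks. Apply Lemma 2. ∎

To find a bad walk, guess it edge by edge, storing only the current vertex and the total weight. Give up if the norm exceeds $M^{92}$. As weights are nonnegative, this does not lose the walk of Corollary 3. The stored data take $O(\log M)$ bits, so the problem is in PSPACE by Savitch's theorem.

## 5. The linear cases

**Lemma 4.** Take a graph with rational edge weights in which every vertex lies on an $s$–$t$ walk and no edge leaves $t$. Give a walk with weights $a_0,a_1,\dots$ the value $\sum\lambda^ia_i$, where $0<\lambda\le1$ is rational. Given $\nu\in\mathbb Q$, one can decide in PTIME whether some $s$–$t$ walk has value $>\nu$, and whether some has value $\ge\nu$.

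*Proof.* Let $h_u$ be the supremum of the values of the $u$–$t$ walks, so $h_t=0$. Consider the linear program that minimizes $\sum y_u$ subject to $y_t=0$ and

$$y_u\ge a+\lambda y_v\quad\text{for each edge }u\to v\text{ of weight }a.$$

Every feasible $y$ satisfies $y\ge h$, by induction on the length of walks. If $h$ is finite, it is feasible, and so it is the unique optimum. Otherwise the program is infeasible, and $h_s=\infty$ because every vertex is reachable from $s$.

So we can compute $h_s$. This answers both questions, except the non-strict one when $h_s=\nu$. A walk attains $h_s$ iff all its edges satisfy $h_u=a+\lambda h_v$, so that case is a reachability test. ∎

For Sum, Avg and Dsum, label each edge of $G$ with its weight in $A$ minus its weight in $B$. Lemma 4 with $\nu=0$ then detects bad walks in PTIME. Use $\lambda=1$ for Sum and Avg.

## 6. Proof of the theorem

**Part 1** is Section 3 with $B=A$.

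**Parts 2 and 3.** Section 2 reduces these problems to a condition on domains and a condition on walks. The domain conditions are in PSPACE, and in PTIME in the stated deterministic cases. Sections 3–5 decide the walk conditions.

For PSPACE-hardness, give all transitions of two finite automata the same weight. Both become functional, and inclusion and equivalence become the usual problems for their languages.

It remains to prove the additional claim that Ratio inclusion is coNP-complete for deterministic $B$.

*Membership.* Every edge not entering $t$ has positive norm, so the walk of Corollary 3 uses each edge at most $M^{92}$ times. Guess these multiplicities in binary. Check that they come from an $s$–$t$ walk by Euler's criterion: the edges used are connected and form a flow of value one from $s$ to $t$. Then check that $q$ is positive on their total weight.

*Hardness.* Take a Partition instance $a_1,\dots,a_m$ with sum $2T$. Let $A$ and $B$ be deterministic chains accepting the words $b_1\cdots b_m{\dashv}$ with $b_i\in\{0,1\}$, weighted as follows.

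| | letter $b_i$ in position $i$ | $\dashv$ |
|---|---|---|
| $A$ | $(1+b_ia_i,\ 1)$ | $(1,\ T+2)$ |
| $B$ | $(1,\ 1+(1-b_i)a_i)$ | $(T,\ 1)$ |

Put $K=T+m+1$ and $D=\sum b_ia_i-T$. The total weight is $(K+D,\,K+1,\,K-1,\,K-D)$, on which $q$ equals $1-D^2$. So inclusion fails iff some subset of the $a_i$ has sum $T$.

**Part 4.** Apply Lemma 4 to the graph of $A$ itself, with $t$ added and useless vertices deleted as in Section 2. For Avg, first replace each transition weight $a$ by $a-\nu$. For Ratio, replace $(r,c)$ by $r-\nu c$. In these two cases compare the sum with $0$.

This decides the existential questions. Since $A$ is functional, a universal question fails iff some accepting run violates the threshold. After negating the weights and the threshold, that is again an existential question. ∎

## References

1. E. Filiot, R. Gentilini, J.-F. Raskin. Quantitative languages defined by functional automata. *Logical Methods in Computer Science* 11(3:14), 2015. arXiv:1111.0862.
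2. M.-P. Béal, O. Carton, C. Prieur, J. Sakarovitch. Squaring transducers: an efficient procedure for deciding functionality and sequentiality. *Theoretical Computer Science* 292, 2003.
3. D. Kirsten, I. Mäurer. On the determinization of weighted automata. *Journal of Automata, Languages and Combinatorics* 10, 2005.
4. M. Müller-Olm, H. Seidl. A note on Karr's algorithm. *ICALP*, 2004.
5. F. Grunewald, D. Segal. On the integer solutions of quadratic equations. *Journal für die reine und angewandte Mathematik* 569, 2004.
6. A. Del Pia, S. S. Dey, M. Molinaro. Mixed-integer quadratic programming is in NP. *Mathematical Programming* 162, 2017. arXiv:1407.4798.
7. D. Lokshtanov. Parameterized integer quadratic programming: variables and coefficients. arXiv:1511.00310.
8. *Cubic integer programming: unboundedness and the size of optimal solutions.* arXiv:2612.15838, 2026.
9. E. Filiot, C. Löding, S. Winter. Synthesis from weighted specifications with partial domains over finite words. arXiv:2103.05550.
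10. J. Karhumäki, W. Rytter, S. Jarominek. Efficient constructions of test sets for regular and context-free languages. *Theoretical Computer Science* 116, 1993.
11. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
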